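\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=26mm]{geometry}
\usepackage{hyperref}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\ui}{\boldsymbol{u}^{(i)}}
\newcommand{\uj}{\boldsymbol{u}^{(j)}}
\newcommand{\hi}{\boldsymbol{h}^{(i)}}
\newcommand{\gi}{\boldsymbol{g}^{(i)}}
\newcommand{\ffi}{\boldsymbol{f}^{(i)}}
\newcommand{\Ji}{\boldsymbol{J}^{(i)}}
\newcommand{\PP}{{\mathbb P}^{(i)}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\dx}{\,d\boldsymbol{x}}
\newcommand{\ds}{\,d\sigma}
\newcommand{\iO}{\int\limits_\Omega}
\newcommand{\iB}{\int\limits_{\partial\Omega}}
\newcommand{\sumi}{\sum_{i=1}^2}
\newcommand{\Wo}{\mathring{W}^1_2(\Omega)}
\newcommand{\ep}{\varepsilon}

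\begin{document}

\begin{center}
{\LARGE A short proof of solvability of the steady problem for one-temperature viscous compressible heat-conducting bifluids\par}

\bigskip

{\large Claude. Autonomous unpublished manuscript}

\bigskip

{\bfseries Abstract}

\medskip

\begin{minipage}{125mm}
We give a short proof of the theorem of Mamontov and Prokudin on the existence of steady weak solutions for a two-velocity one-temperature mixture of viscous compressible heat-conducting fluids in a bounded three-dimensional domain. In the regularized problem, momentum and heat are carried by the solenoidal parts of the mass fluxes. This problem is solved in first-order Sobolev spaces, and one a priori estimate serves both for its solvability and for the passage to the limit. The proof needs neither strong solutions nor commutators of singular integrals, and it covers a somewhat wider range of heat conductivities.
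\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

In the two-velocity model of a homogeneous mixture, both constituents fill the whole flow domain, and each has its own density and velocity. Viscous friction between them couples the momentum equations in the highest-order terms, so existence theorems for a single fluid do not apply. The model and its literature are reviewed in \cite{review13,review16}. Steady two-temperature flows were studied in \cite{kmp}, with viscous heating left out. Mamontov and Prokudin \cite{mp} then proved the existence of steady weak solutions of the complete one-temperature model with a triangular matrix of total viscosities. Our aim is to give a simpler proof of that theorem.

The only earlier proof known to us is the original one. It adapts the one-fluid method of Mucha and Pokorn\'y \cite{mupo09,mupo10}. An elliptic regularization is solved in $W^2_p$, which takes two rounds of a priori estimates and a long chain of regularity improvements. The effective viscous fluxes are then treated by compensated compactness for a commutator of Riesz transforms. Strong solutions of regularized problems also appear in later work on steady mixtures \cite{mp16,prok20}; for the subsequent existence theorems see \cite{mp17,prok21}. One-fluid constructions designed for smaller adiabatic exponents or for singular pressures use four or five levels of approximation \cite{mpz,guopok}.

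Our proof differs from that of \cite{mp} in three respects.
\begin{enumerate}
\item Each mass flux is split by the Helmholtz decomposition. The potential part determines the density, and the solenoidal part is used in all convective terms. These terms then drop out of the velocity and temperature estimates exactly, and no correction terms are needed.
\item The viscous heating is truncated. The regularized problem can then be solved in first-order Sobolev spaces by one application of the Leray--Schauder principle. A single estimate is uniform in both the regularization parameter and the homotopy parameter. The truncation is removed by means of the energy equality for the limit flow.
\item In the range of the theorem, the convective terms are precompact in $W^{-1}_2$. Each effective viscous flux is therefore a precompact term plus a harmonic function, and its strong convergence is immediate.
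\end{enumerate}

Several ingredients are borrowed. Diffusion in the continuity equation, the compactness of the effective viscous flux, and its combination with the monotonicity of the pressure belong to Lions' theory \cite{lions,novstr}. The renormalization argument is that of DiPerna and Lions \cite{dl}. Transport by a mass flux that includes a diffusive part is a feature of Brenner's model \cite{brenner}, analysed by Feireisl and Vasseur \cite{fv}. Approximating an integrable source by more regular ones is a standard device \cite{bg}. The Kirchhoff transform and the combination of energy, entropy and pressure estimates occur in \cite{mupo09,mupo10,mp}, and the internal energy balance was obtained for one fluid with slip conditions in \cite{mupo09}. The treatment of the two densities one after the other is taken from \cite{kmp,mp}. All of these arguments are carried out below. Apart from basic facts on Sobolev spaces and harmonic functions, we quote only the three classical theorems stated in section 2.

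We use the invariant notation of \cite{mp}: $\nabla\otimes\boldsymbol{v}$ is the gradient of a vector field, ${\mathbb D}(\boldsymbol{v})$ is its symmetric part, ${\mathbb I}$ is the identity tensor, and a colon denotes the scalar product of tensors. The norms in $L_s(\Omega)$ and $W^l_s(\Omega)$ are written $\|\cdot\|_s$ and $\|\cdot\|_{l,s}$. Finally, $s'=s/(s-1)$ and $z^\pm=\max\{\pm z,0\}$.

\section{Formulation of the problem and of the theorem}

Let $\Omega\subset{\mathbb R}^3$ be a bounded domain with $\partial\Omega\in C^2$ and outer normal $\boldsymbol{n}$. Throughout, $i=1,2$. The densities $\rho_i\geqslant0$, the velocities $\mathbf{u}=(\bu^{(1)},\bu^{(2)})$ and the temperature $\theta>0$ are to satisfy in $\Omega$ the equations
\begin{gather}
\dv(\rho_i\ui)=0,\label{cont}\\
\dv(\rho_i\ui\otimes\ui)-\dv\PP+\nabla p_i=\rho_i\ffi+\Ji,\label{mom}\\
\sumi\dv\big((\rho_iE_i+p_i)\ui-\PP\ui\big)=2\dv(k(\theta)\nabla\theta)+\sumi\rho_i\ffi\cdot\ui,\label{ener}
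\end{gather}
together with the conditions
\begin{equation}\label{bc}
\ui=0,\quad 2k(\theta)\nabla\theta\cdot\boldsymbol{n}+L(\theta)(\theta-\widehat\theta)=0\quad\text{on }\partial\Omega,\qquad\iO\rho_i\dx=M_i.
\end{equation}
The forces $\ffi$, the outside temperature $\widehat\theta$ and the masses $M_i>0$ are given. The constitutive relations are
\begin{gather*}
p_i=\rho_i^\gamma+\rho_i\theta,\qquad E_i=\frac{|\ui|^2}{2}+\frac{\rho_i^{\gamma-1}}{\gamma-1}+\theta,\qquad k(\theta)=1+\theta^m,\qquad L(\theta)=1+\theta^{m-1},\\
\PP=\sum_{j=1}^2\big(\lambda_{ij}\dv\uj\,{\mathbb I}+2\mu_{ij}{\mathbb D}(\uj)\big),\qquad \Ji=(-1)^ia(\bu^{(1)}-\bu^{(2)}),
\end{gather*}
with a constant $a>0$. As in \cite{mp}, we call \eqref{cont}--\eqref{bc} Problem ${\mathcal H}$.

The constant matrices $\Lambda=\{\lambda_{ij}\}$, $M=\{\mu_{ij}\}$ and $N=\{\nu_{ij}\}=\Lambda+2M$ need not be symmetric. With inequalities understood in the sense of quadratic forms, we assume that
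\begin{equation}\label{visc}
M>0,\qquad 3\Lambda+2M\geqslant0,\qquad \nu_{12}=0.
\end{equation}
Then $N>0$, and in particular $\nu_{ii}>0$. The dissipation
$$D(\mathbf{u})=\sumi\PP:(\nabla\otimes\ui)+a|\bu^{(1)}-\bu^{(2)}|^2$$
has the following properties for $\ui\in\Wo$, with some $c>0$:
\begin{equation}\label{coerc}
D(\mathbf{u})\geqslant0,\qquad \iO D(\mathbf{u})\dx\geqslant c\|\mathbf{u}\|_{1,2}^2.
\end{equation}
The first is seen by splitting ${\mathbb D}(\ui)$ into spherical and trace-free parts. For the second, integration by parts turns the integral of the sum in $D$ into the integral of $\sum_{i,j}(\nu_{ij}\dv\ui\dv\uj+\mu_{ij}\curl\ui\cdot\curl\uj)$.

\medskip

{\bfseries Definition 2.1.} {\it A weak solution of Problem ${\mathcal H}$ consists of non-negative functions $\rho_i\in L_{2\gamma}(\Omega)$ with integrals $M_i$, fields $\ui\in\Wo$, and an almost everywhere positive function $\theta\in W^1_2(\Omega)\cap L_{3m}(\Omega)\cap L_{2m}(\partial\Omega)$ such that
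\begin{gather}
\iO\rho_i\ui\cdot\nabla\psi\dx=0,\tag{H1}\label{H1}\\
\iO\big(\PP-\rho_i\ui\otimes\ui-p_i{\mathbb I}\big):(\nabla\otimes\bphi)\dx=\iO(\rho_i\ffi+\Ji)\cdot\bphi\dx,\tag{H2}\label{H2}
\end{gather}
\begin{multline}
2\iO k(\theta)\nabla\theta\cdot\nabla\eta\dx+\iB L(\theta)(\theta-\widehat\theta)\eta\ds\\
=\sumi\iO\Big[\big((\rho_iE_i+p_i)\ui-\PP\ui\big)\cdot\nabla\eta+\eta\rho_i\ffi\cdot\ui\Big]\dx\tag{H3}\label{H3}
\end{multline}
for all $\psi,\eta\in C^\infty(\overline\Omega)$ and all vector fields $\bphi\in C_0^\infty(\Omega)$.}

\medskip

This is Definition 2.1 of \cite{mp}, up to an integration by parts in the viscous term of \eqref{H2}.

\medskip

{\bfseries Theorem 2.2.} {\it Suppose that \eqref{visc} holds and that
\begin{equation}\label{expon}
\gamma>3,\qquad m\geqslant2,\qquad (m-1)(3\gamma-7)>8.
\end{equation}
Then Problem ${\mathcal H}$ has a weak solution for any positive $a$, $M_1$, $M_2$, any $\ffi\in C(\overline\Omega)$ and any positive $\widehat\theta\in C(\partial\Omega)$.}

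\medskip

{\bfseries Remark 2.3.} {\it This contains Theorem 2.3 of \cite{mp}, where $\widehat\theta\in C^1(\partial\Omega)$, $\gamma>3$ and
$$m>\frac23\cdot\frac{6\gamma^2-7\gamma+3}{2\gamma^2-5\gamma+1}=2+\frac{16\gamma}{2\gamma(3\gamma-7)-(\gamma-3)}.$$
Indeed, the last expression exceeds $2+8/(3\gamma-7)$, so \eqref{expon} is satisfied.}

\medskip

The three classical theorems that we need are as follows.

\smallskip

(A) {\it Helmholtz decomposition} (\cite{ss}; \cite[section III.1]{galdi}). Let $1<s<\infty$. Every field $\boldsymbol{v}\in L_s(\Omega)$ has a unique representation $\boldsymbol{v}=\Pi\boldsymbol{v}+\nabla\pi$ in which $\pi\in W^1_s(\Omega)$ has zero mean and $\int_\Omega\Pi\boldsymbol{v}\cdot\nabla\psi\dx=0$ for all $\psi\in W^1_{s'}(\Omega)$. Moreover, $\|\Pi\boldsymbol{v}\|_s+\|\pi\|_{1,s}\leqslant C(s,\Omega)\|\boldsymbol{v}\|_s$. By uniqueness, the representation does not depend on $s$.

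\smallskip

(B) {\it Ne\v cas' inequality}, the dual form of Bogovskii's theorem on the divergence equation \cite[section III.3]{galdi}. For $p\in L_2(\Omega)$ one has $\|p\|_2\leqslant C(\Omega)(\|\nabla p\|_{-1,2}+\|p\|_1)$.

\smallskip

(C) {\it Leray--Schauder principle} \cite[Theorem 11.3]{gt}. A continuous compact map $\Psi$ of a Banach space into itself has a fixed point if the solutions of $x=t\Psi(x)$, $0<t\leqslant1$, form a bounded set.

\smallskip

We now describe the regularization. The temperature is replaced as an unknown by its Kirchhoff transform $w=K(\theta)$, where $K(z)=2z+2z^{m+1}/(m+1)$. Note that $K'=2k\geqslant2$, so that $K^{-1}$ is Lipschitz on $[0,\infty)$. With $\rho_i$, $\ui$ and $w$, on whose signs nothing is assumed, we associate the quantities
\begin{equation}\label{aux}
\begin{gathered}
\theta=K^{-1}(w^+),\qquad p_i=(\rho_i^+)^\gamma+\rho_i^+\theta,\qquad b=L(\theta)(\theta-\widehat\theta),\\
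\hi=\Pi(\rho_i^+\ui),\qquad \gi=\rho_i\ffi-(\hi\cdot\nabla)\ui,\\
S=\min\{D(\mathbf{u}),1/\ep\}-\sumi\big(\rho_i\theta\dv\ui+\hi\cdot\nabla\theta\big).
\end{gathered}
\end{equation}
For $\ep,t\in(0,1]$, Problem ${\mathcal H}_{\ep,t}$ consists of the relations
\begin{gather}
\ep\nabla\rho_i=t(\rho_i^+\ui-\hi),\qquad\iO\rho_i\dx=M_i,\label{R1}\\
-\dv\PP-\Ji=t(\gi-\nabla p_i)\quad\text{in }W^{-1}_2(\Omega),\label{R2}\\
\iO\nabla w\cdot\nabla\eta\dx+\iB\big((1-t)w+tb\big)\eta\ds=t\iO S\eta\dx\quad\text{for all }\eta\in W^1_2(\Omega).\label{R3}
\end{gather}
Here $t$ is the homotopy parameter, and the regularization proper is ${\mathcal H}_{\ep,1}$. For $t=1$, the first relation in \eqref{R1} is the equation $\dv(\rho_i^+\ui)=\ep\Delta\rho_i$ with the Neumann condition, and \eqref{R3} is the balance of heat with truncated dissipation.

\section{The a priori estimate for the regularized problem}

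Define exponents $q$ and $r$ by
$$\frac1q=\frac1{2\gamma}+\frac16,\qquad\frac1r=\frac1q+\frac12.$$
Since $\gamma>3$, we have $3<q<6$ and $r>6/5$. Hence the embeddings
\begin{equation}\label{emb}
W^1_q(\Omega)\subset C(\overline\Omega),\qquad W^1_2(\Omega)\subset L_q(\Omega),\qquad L_r(\Omega)\subset(W^1_2(\Omega))^*,\qquad L_r(\Omega)\subset W^{-1}_2(\Omega)
\end{equation}
are compact.

\medskip

{\bfseries Definition 3.1.} {\it A solution of Problem ${\mathcal H}_{\ep,t}$ is a collection $\rho_i\in W^1_q(\Omega)$, $\ui\in\Wo$, $w\in W^1_2(\Omega)$ satisfying \eqref{R1}--\eqref{R3}.}

\medskip

In this class $\theta\in W^1_2(\Omega)$, $p_i\in L_2(\Omega)$, $\hi\in L_q(\Omega)$ and $\gi,S\in L_r(\Omega)$. Also $b\in L_2(\partial\Omega)$, because $|b|\leqslant C(1+|w|)$. So all terms make sense. Since $q>3$, (A) gives
\begin{equation}\label{sol}
\iO\hi\cdot\nabla\psi\dx=0\quad\text{for all }\psi\in W^1_{3/2}(\Omega).
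\end{equation}
In particular, $\psi$ may be any product of two functions from $W^1_2(\Omega)$.

The letter $C$ denotes constants that depend only on the data of Problem ${\mathcal H}$. They are independent of $t$, and also of $\ep$ unless we write $C(\ep)$.

\medskip

{\bfseries Lemma 3.2.} {\it Under the hypotheses of Theorem 2.2, every solution of Problem ${\mathcal H}_{\ep,t}$ satisfies $\rho_i\geqslant0$, $w\geqslant0$ and
\begin{gather}
\iO\rho_i^\beta\dv\ui\dx\leqslant0\quad\text{for all }\beta\geqslant1,\label{sign}\\
\iO D(\mathbf{u})\dx\leqslant t\sumi\iO\big(\rho_i\theta\dv\ui+\rho_i\ffi\cdot\ui\big)\dx,\label{kin}
\end{gather}
\begin{multline}\label{main}
\sumi\big(\|\rho_i\|_{2\gamma}+\|\hi\|_q+\ep\|\nabla\rho_i\|_q\big)+\|\mathbf{u}\|_{1,2}\\
+\|\theta\|_{1,2}+\|\theta\|_{3m}+\|\theta\|_{L_{2m}(\partial\Omega)}+t\|\ln(\theta+\ep)\|_2^2\leqslant C.
\end{multline}}

{\bfseries Theorem 3.3.} {\it Under the same hypotheses, Problem ${\mathcal H}_{\ep,1}$ is solvable for each $\ep\in(0,1]$.}

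\medskip

{\bfseries Proof of Lemma 3.2.} {\itshape Stage 1: signs.} Multiply \eqref{R1} by $\nabla\rho_i^-$ and integrate. By \eqref{sol} and the identity $\rho_i^+\nabla\rho_i^-=0$, we get $\nabla\rho_i^-=0$. So $\rho_i^-$ is constant, and the constant is zero because $M_i>0$.

Where $w<0$ we have $\theta=0$ and $\nabla\theta=0$, so that $S\geqslant0$ in $\Omega$ and $b=-\widehat\theta$ on $\partial\Omega$. Hence \eqref{R3} with $\eta=-w^-$ gives
$$\iO|\nabla w^-|^2\dx+t\iB\widehat\theta\,w^-\ds\leqslant0.$$
Thus $w\geqslant0$. Consequently $w=K(\theta)$ and $\nabla w=2k(\theta)\nabla\theta$.

\smallskip

{\itshape Stage 2: the velocities.} Let $\delta>0$ and $\psi=\int_0^{\rho_i}z^{\beta-1}(z+\delta)^{-1}dz$. Multiplying \eqref{R1} by $\nabla\psi$ and using \eqref{sol}, we find
$$\iO\frac{\rho_i}{\rho_i+\delta}\,\rho_i^{\beta-1}\ui\cdot\nabla\rho_i\dx=\frac\ep t\iO\frac{\rho_i^{\beta-1}}{\rho_i+\delta}|\nabla\rho_i|^2\dx\geqslant0.$$
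Since $\nabla\rho_i=0$ almost everywhere on $\{\rho_i=0\}$, the limit $\delta\to0$ gives $\int_\Omega\ui\cdot\nabla\rho_i^\beta\dx\geqslant0$, which is \eqref{sign}.

Now test \eqref{R2} with $\ui$ and sum over $i$. The convective terms vanish by \eqref{sol} with $\psi=|\ui|^2/2$. The terms with $\rho_i^\gamma$ may be dropped by \eqref{sign}. This proves \eqref{kin}.

Define numbers $R,T,Y\geqslant1$ by
$$R^{2\gamma-1}=1+\sumi\iO\rho_i^{2\gamma}\dx,\qquad T=1+\|\theta\|_{3m},\qquad Y=R^{\frac12+\frac1{3m}}\,T.$$
The masses are fixed, so interpolation between $L_1$ and $L_{2\gamma}$ gives
\begin{equation}\label{interp}
\|\rho_i\|_s\leqslant CR^{1-1/s},\qquad1\leqslant s\leqslant2\gamma.
\end{equation}
Take $1/s=1/2-1/(3m)$, for which $s\leqslant3$. H\"older's inequality then yields $\|\rho_i(1+\theta)\|_2\leqslant CY$. By \eqref{coerc} and \eqref{kin},
\begin{equation}\label{vel}
\|\mathbf{u}\|_{1,2}\leqslant CtY.
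\end{equation}

{\itshape Stage 3: the temperature.} In \eqref{R3} take $\eta=1-(\theta+\ep)^{-1}$. The convective terms vanish by \eqref{sol} with $\psi=\theta-\ln(\theta+\ep)$. We have $\eta\leqslant1$, $D\geqslant0$ and $|\theta\eta-\theta|\leqslant1$. Also, \eqref{kin} remains true without the factor $t$, since both its sides are non-negative. Therefore
\begin{align*}
\iO S\eta\dx&\leqslant\iO D(\mathbf{u})\dx+\sumi\iO\big(\rho_i|\dv\ui|-\rho_i\theta\dv\ui\big)\dx\\
&\leqslant\sumi\iO\rho_i\big(|\dv\ui|+\ffi\cdot\ui\big)\dx\leqslant CR^{1/2}Y,
\end{align*}
where the last step uses \eqref{interp} with $s=2$ and \eqref{vel}. On the boundary, the inequalities $K(\theta)\leqslant2\theta k(\theta)$ and $L\geqslant1$ give
$$w\eta\geqslant K(\theta)-2k(\theta)\geqslant\frac{\theta^m}2-C,$$
$$b\eta\geqslant L(\theta)(\theta-\widehat\theta-1)+\frac{\widehat\theta}{\theta+\ep}\geqslant\frac{\theta^m}2-C+\frac{\widehat\theta}{\theta+\ep}.$$
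These two terms enter \eqref{R3} with weights $1-t$ and $t$, and so
\begin{equation}\label{entr}
2\iO\frac{k(\theta)|\nabla\theta|^2}{(\theta+\ep)^2}\dx+\iB\Big(\frac{\theta^m}2+\frac{t\widehat\theta}{\theta+\ep}\Big)\ds\leqslant CR^{1/2}Y.
\end{equation}
Put $v=(1+\theta)^{m/2}$. We have $k(\theta)(\theta+\ep)^{-2}\geqslant2^{1-m}(1+\theta)^{m-2}$, and $\|\nabla v\|_2+\|v\|_{L_2(\partial\Omega)}$ is an equivalent norm on $W^1_2(\Omega)\subset L_6(\Omega)$. Hence \eqref{entr} implies
\begin{equation}\label{temp}
T^m\leqslant C\|v\|_{1,2}^2\leqslant CR^{1/2}Y.
\end{equation}
It follows that $Y^m=R^{\frac m2+\frac13}T^m\leqslant CR^{\frac m2+\frac56}Y$, that is,
\begin{equation}\label{Y}
Y^2\leqslant CR^{1+\frac8{3(m-1)}}.
\end{equation}

{\itshape Stage 4: the pressures.} By (A), \eqref{interp} and \eqref{vel},
$$\|(\hi\cdot\nabla)\ui\|_{6/5}\leqslant C\|\rho_i\ui\|_3\|\mathbf{u}\|_{1,2}\leqslant C\|\rho_i\|_6\|\mathbf{u}\|_{1,2}^2\leqslant CR^{5/6}Y^2.$$
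Divide \eqref{R2} by $t$. Thanks to the factor $t$ in \eqref{vel},
$$\|\nabla p_i\|_{-1,2}\leqslant C\big(\|\gi\|_{6/5}+t^{-1}\|\mathbf{u}\|_{1,2}\big)\leqslant CR^{5/6}Y^2.$$
Moreover, $p_i\geqslant\rho_i^\gamma$, and $\|p_i\|_1\leqslant C(R^{\gamma-1}+Y)$ by \eqref{interp}. Thus (B) and \eqref{Y} give
$$R^{\gamma-\frac12}\leqslant1+\sumi\|p_i\|_2\leqslant C\Big(R^{\gamma-1}+R^{\frac{11}6+\frac8{3(m-1)}}\Big).$$
The last inequality in \eqref{expon} says precisely that $\frac{11}6+\frac8{3(m-1)}<\gamma-\frac12$. Hence $R\leqslant C$, and then $Y\leqslant C$.

The bounds \eqref{main} can now be read off. The velocities are bounded by \eqref{vel}. Then $\|\rho_i\ui\|_q\leqslant C$, which bounds $\hi$ and $\ep\nabla\rho_i$ by (A) and \eqref{R1}. The three norms of $\theta$ are bounded by \eqref{temp}, because $|\nabla\theta|\leqslant|\nabla v|$ for $m\geqslant2$ and the trace operator maps $W^1_2(\Omega)$ into $L_4(\partial\Omega)$. Finally, \eqref{entr} and the inequality $\ln^2z\leqslant z+1/z$ bound $\nabla\ln(\theta+\ep)$ in $L_2(\Omega)$ and $\sqrt t\,\ln(\theta+\ep)$ in $L_2(\partial\Omega)$. This bounds the last term of \eqref{main}.~$\square$

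\section{Existence for the regularized problem (proof of Theorem 3.3)}

{\itshape Stage 1: the operator.} Fix $\ep$. Let $X$ be the reflexive Banach space of collections $x=(\xi_1,\xi_2,\mathbf{u},w)$, where $\xi_i\in W^1_q(\Omega)$ has zero mean, $\ui\in\Wo$ and $w\in W^1_2(\Omega)$. Given $x$, put $\rho_i=M_i/|\Omega|+\xi_i$ and form the quantities \eqref{aux}. Define $\Psi(x)=(\widetilde\xi_1,\widetilde\xi_2,\widetilde{\mathbf{u}},\widetilde w)\in X$ by the linear problems
\begin{gather*}
\ep\nabla\widetilde\xi_i=\rho_i^+\ui-\hi,\qquad-\dv\widetilde{\mathbb P}^{(i)}-\widetilde{\boldsymbol{J}}{}^{(i)}=\gi-\nabla p_i,\\
\iO\nabla\widetilde w\cdot\nabla\eta\dx+\iB\widetilde w\eta\ds=\iO S\eta\dx+\iB(w-b)\eta\ds\quad\text{for all }\eta\in W^1_2(\Omega),
\end{gather*}
where $\widetilde{\mathbb P}^{(i)}$ and $\widetilde{\boldsymbol{J}}{}^{(i)}$ are computed from $\widetilde{\mathbf{u}}$. The first problem is uniquely solvable by (A). The other two are uniquely solvable by the Lax--Milgram lemma, with \eqref{coerc} used for the second. The three solution operators are bounded, linear and independent of $x$. The equation $x=t\Psi(x)$ is exactly Problem ${\mathcal H}_{\ep,t}$.

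\smallskip

{\itshape Stage 2: continuity and compactness.} Consider a weakly convergent sequence in $X$. By \eqref{emb}, along it $\rho_i$ converges uniformly, and $\ui$ and $w$ converge in $L_q(\Omega)$. The traces of $w$ converge in $L_2(\partial\Omega)$. Since $K^{-1}$ is Lipschitz, $\theta$ converges in $L_q(\Omega)$ and weakly in $W^1_2(\Omega)$. Hence $\rho_i^+\ui$, $\hi$ and $\rho_i\theta$ converge in $L_q(\Omega)$, $p_i$ converges in $L_2(\Omega)$, and $b$ converges in $L_2(\partial\Omega)$.

Each term of $\gi$ and $S$, except the truncated dissipation, is the product of a factor converging in $L_q(\Omega)$ and a factor converging weakly in $L_2(\Omega)$. It therefore converges weakly in $L_r(\Omega)$, and strongly in $(W^1_2(\Omega))^*$. In every case the limit is the same expression evaluated at the weak limit of the sequence. As $X$ is reflexive, all these terms contribute continuous compact maps to $\Psi$.

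The remaining map $\mathbf{u}\mapsto\min\{D(\mathbf{u}),1/\ep\}$ is continuous from $\Wo$ into $L_1(\Omega)$, and its values lie between $0$ and $1/\ep$. So it is continuous into $L_r(\Omega)$ with bounded range, and hence compact into $(W^1_2(\Omega))^*$. Thus $\Psi$ is continuous and compact.

\smallskip

{\itshape Stage 3: the bound in $X$.} Let $x=t\Psi(x)$ with $0<t\leqslant1$. By \eqref{main},
$$\|\xi_i\|_{1,q}+\|\mathbf{u}\|_{1,2}+\|S\|_r+\|b\|_{L_2(\partial\Omega)}\leqslant C(\ep).$$
Also $\|w\|_2=\|K(\theta)\|_2\leqslant C$, because $2(m+1)\leqslant3m$. Taking $\eta=w$ in \eqref{R3} gives $\|\nabla w\|_2^2\leqslant C(\ep)\|w\|_{1,2}$. Hence $\|x\|_X\leqslant C(\ep)$, and (C) provides a fixed point.~$\square$

\section{The limit $\ep\to0$ and the proof of Theorem 2.2}

We mark by $\ep$ the solutions of Problems ${\mathcal H}_{\ep,1}$ and all quantities formed from them. We let $\ep\to0$ along a sequence and pass to subsequences without changing notation.

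\smallskip

{\itshape Stage 1: weak limits and the continuity equations.} By \eqref{main}, compact embeddings and interpolation, we may assume that
\begin{gather*}
\rho_i^\ep\to\rho_i\ \text{ weakly in }L_{2\gamma}(\Omega),\qquad\ui_\ep\to\ui\ \text{ weakly in }\Wo\text{ and strongly in }L_q(\Omega),\\
\theta^\ep\to\theta\ \text{ weakly in }W^1_2(\Omega),\text{ a.e., and strongly in }L_{2m}(\Omega)\text{ and }L_m(\partial\Omega).
\end{gather*}
By Fatou's lemma, $\ln\theta\in L_2(\Omega)$, so $\theta>0$ almost everywhere. The limits therefore have the signs, the masses and the integrability required in Definition 2.1.

The fields $\hi_\ep=\rho_i^\ep\ui_\ep-\ep\nabla\rho_i^\ep$ are bounded in $L_q(\Omega)$ and tend to $\rho_i\ui$ as distributions. Hence they converge weakly in $L_q(\Omega)$, and \eqref{sol} gives
\begin{equation}\label{sollim}
\iO\rho_i\ui\cdot\nabla\psi\dx=0\quad\text{for all }\psi\in W^1_{3/2}(\Omega).
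\end{equation}
This includes \eqref{H1}. Next, let $z^\ep$ be $\theta^\ep$ or a component of $\ui_\ep$, and let $z$ be its limit. For $\eta\in C^\infty(\overline\Omega)$, \eqref{sol} with $\psi=\eta z^\ep$ gives the limit of every convective term:
\begin{equation}\label{conv}
\iO\eta\,\hi_\ep\cdot\nabla z^\ep\dx=-\iO z^\ep\hi_\ep\cdot\nabla\eta\dx\to-\iO z\rho_i\ui\cdot\nabla\eta\dx.
\end{equation}

{\itshape Stage 2: renormalization.} Following \cite{dl}, we show that
\begin{equation}\label{ren}
\iO\rho_i^\beta\ui\cdot\nabla\eta\dx=(\beta-1)\iO\eta\rho_i^\beta\dv\ui\dx,\qquad1<\beta\leqslant\gamma,\quad\eta\in C^\infty(\overline\Omega).
\end{equation}
Drop the index $i$ and extend $\rho$ and $\bu$ by zero. By \eqref{sollim}, $\dv(\rho\bu)=0$ in ${\mathbb R}^3$. Let $\omega_\delta\geqslant0$ be a standard mollifier, let $\rho_\delta=\omega_\delta*\rho$, and put $e_\delta=\dv(\rho_\delta\bu)-\omega_\delta*\dv(\rho\bu)$. Explicitly,
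$$e_\delta(\bx)=\rho_\delta(\bx)\dv\bu(\bx)+\int\limits_{{\mathbb R}^3}\rho(\bx-\by)\big(\bu(\bx)-\bu(\bx-\by)\big)\cdot\nabla\omega_\delta(\by)\,d\by.$$
The $L_2$ norm of $\bu-\bu(\cdot-\by)$ is at most $|\by|\,\|\bu\|_{1,2}$. So for $s=2\gamma/(\gamma+1)$ we have $\|e_\delta\|_s\leqslant C\|\rho\|_{2\gamma}\|\bu\|_{1,2}$, uniformly in $\delta$ and for any $\rho\in L_{2\gamma}(\Omega)$. The expression $e_\delta$ is linear in $\rho$, and it tends to zero in $L_s(\Omega)$ when $\rho\in C_0^\infty(\Omega)$. By density it does so for our $\rho$ as well.

For our $\rho$ we have $e_\delta=\dv(\rho_\delta\bu)$, and hence
$$\dv(\rho_\delta^\beta\bu)+(\beta-1)\rho_\delta^\beta\dv\bu=\beta\rho_\delta^{\beta-1}e_\delta.$$
The right-hand side tends to zero in $L_1(\Omega)$, because $\rho_\delta^{\beta-1}$ is bounded in $L_{s'}(\Omega)$, $s'=2\gamma/(\gamma-1)$. Also $\rho_\delta^\beta\to\rho^\beta$ in $L_2(\Omega)$. Multiplying by $\eta$, integrating and letting $\delta\to0$, we obtain \eqref{ren}. Now take $\eta=1$ in \eqref{ren}, divide by $\beta-1$ and let $\beta\to1$. This gives
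\begin{equation}\label{zero}
\iO\rho_i\dv\ui\dx=0.
\end{equation}

{\itshape Stage 3: the effective viscous fluxes.} The functions
$$F_i^\ep=p_i^\ep-\sum_{j=1}^2\nu_{ij}\dv\uj_\ep$$
are bounded in $L_2(\Omega)$. The divergence of \eqref{R2} reads $\Delta F_i^\ep=\dv(\gi_\ep+\Ji_\ep)$. By \eqref{main}, the fields $\gi_\ep+\Ji_\ep$ are bounded in $L_r(\Omega)$, and so they are precompact in $W^{-1}_2(\Omega)$. Hence the solutions $\boldsymbol{V}^{(i)}_\ep\in\Wo$ of $\Delta\boldsymbol{V}^{(i)}_\ep=\gi_\ep+\Ji_\ep$ are precompact in $\Wo$.

The differences $F_i^\ep-\dv\boldsymbol{V}^{(i)}_\ep$ are harmonic and bounded in $L_2(\Omega)$, so a subsequence of them converges locally uniformly. Thus, along a subsequence, $F_i^\ep$ converges in $L_{2,{\rm loc}}(\Omega)$. Being bounded in $L_2(\Omega)$, it converges strongly in $L_{3/2}(\Omega)$.

\smallskip

{\itshape Stage 4: the densities and the momentum equations.} Suppose that, for a given $i$,
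\begin{equation}\label{G}
G_i^\ep=p_i^\ep-\nu_{ii}\dv\ui_\ep\quad\text{converges strongly in }L_{3/2}(\Omega).
\end{equation}
We have $\theta^\ep\geqslant0$, and $|y-z|^{\gamma+1}\leqslant(y^\gamma-z^\gamma)(y-z)$ for $y,z\geqslant0$. Using these facts and then \eqref{sign} with $\beta=1$, we get
\begin{align*}
\iO|\rho_i^\ep-\rho_i|^{\gamma+1}\dx&\leqslant\iO(p_i^\ep-\rho_i^\gamma-\rho_i\theta^\ep)(\rho_i^\ep-\rho_i)\dx\\
&\leqslant\iO(G_i^\ep-\rho_i^\gamma-\rho_i\theta^\ep)(\rho_i^\ep-\rho_i)\dx-\nu_{ii}\iO\rho_i\dv\ui_\ep\dx.
\end{align*}
In the last line, the first integral tends to zero, since one factor converges strongly in $L_{3/2}(\Omega)$ and the other tends weakly to zero in $L_3(\Omega)$. The second tends to zero by \eqref{zero}. Hence $\rho_i^\ep\to\rho_i$ in $L_s(\Omega)$ for every $s<2\gamma$, and $p_i^\ep\to p_i=\rho_i^\gamma+\rho_i\theta$ in $L_{3/2}(\Omega)$. By \eqref{G}, $\dv\ui_\ep$ then also converges strongly in $L_{3/2}(\Omega)$.

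Since $\nu_{12}=0$, we have $G_1^\ep=F_1^\ep$, so \eqref{G} holds for $i=1$. By what has just been shown, it then holds for $G_2^\ep=F_2^\ep+\nu_{21}\dv\bu^{(1)}_\ep$. Thus both densities and both pressures converge strongly. Passing to the limit in \eqref{R2} with the help of \eqref{conv}, we obtain \eqref{H2}.

\smallskip

{\itshape Stage 5: the dissipation.} The tensor in the left-hand side of \eqref{H2} belongs to $L_2(\Omega)$, because $\rho_i,\ui\in L_6(\Omega)$ and $p_i\in L_2(\Omega)$. So \eqref{H2} extends to all $\bphi\in\Wo$, and we may take $\bphi=\eta\ui$ with $\eta\in C^\infty(\overline\Omega)$. From \eqref{sollim} with $\psi=\eta|\ui|^2/2$ and from \eqref{ren} with $\beta=\gamma$ we have, respectively,
\begin{gather*}
\iO(\rho_i\ui\otimes\ui):\big(\nabla\otimes(\eta\ui)\big)\dx=\frac12\iO\rho_i|\ui|^2\,\ui\cdot\nabla\eta\dx,\\
\iO\rho_i^\gamma\dv(\eta\ui)\dx=\frac\gamma{\gamma-1}\iO\rho_i^\gamma\ui\cdot\nabla\eta\dx.
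\end{gather*}
Summation over $i$ now gives the balance of mechanical energy
\begin{multline}\label{mech}
\iO\Big(D(\mathbf{u})-\sumi\rho_i\theta\dv\ui\Big)\eta\dx\\
=\sumi\iO\Big[\big((\rho_iE_i+\rho_i^\gamma)\ui-\PP\ui\big)\cdot\nabla\eta+\eta\rho_i\ffi\cdot\ui\Big]\dx.
\end{multline}
Both $\rho_i^\ep$ and $\theta^\ep$ converge in $L_4(\Omega)$, so $\rho_i^\ep\theta^\ep\to\rho_i\theta$ in $L_2(\Omega)$. Comparing \eqref{kin} with \eqref{mech} for $\eta=1$, we find
$$\limsup_{\ep\to0}\iO D(\mathbf{u}_\ep)\dx\leqslant\sumi\iO\big(\rho_i\theta\dv\ui+\rho_i\ffi\cdot\ui\big)\dx=\iO D(\mathbf{u})\dx.$$
By \eqref{coerc}, the quadratic form $\int_\Omega D\dx$ is the square of an equivalent Hilbert norm on the space of velocity pairs. The weak convergence $\mathbf{u}_\ep\to\mathbf{u}$ in $\Wo$ is therefore strong. Consequently,
\begin{equation}\label{diss}
\big\|\min\{D(\mathbf{u}_\ep),1/\ep\}-D(\mathbf{u})\big\|_1\leqslant\|D(\mathbf{u}_\ep)-D(\mathbf{u})\|_1+\|(D(\mathbf{u})-1/\ep)^+\|_1\to0.
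\end{equation}

{\itshape Stage 6: the energy equation.} We pass to the limit in \eqref{R3} with $t=1$ and $\eta\in C^\infty(\overline\Omega)$. In $\nabla w^\ep=2k(\theta^\ep)\nabla\theta^\ep$, the first factor converges strongly in $L_2(\Omega)$ and the second weakly. The boundary term converges because $\theta^\ep\to\theta$ in $L_m(\partial\Omega)$. The right-hand side converges by \eqref{diss}, \eqref{conv} and the convergence of $\rho_i^\ep\theta^\ep$ in $L_2(\Omega)$. The result is
\begin{multline*}
2\iO k(\theta)\nabla\theta\cdot\nabla\eta\dx+\iB L(\theta)(\theta-\widehat\theta)\eta\ds\\
=\iO\Big(D(\mathbf{u})-\sumi\rho_i\theta\dv\ui\Big)\eta\dx+\sumi\iO\rho_i\theta\,\ui\cdot\nabla\eta\dx.
\end{multline*}
Thus the limit satisfies the balance of heat as an equality. Substituting \eqref{mech} and recalling that $\rho_i^\gamma+\rho_i\theta=p_i$, we arrive at \eqref{H3}. Theorem 2.2 is proved.~$\square$

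\end{document}
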